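\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\lin}{\theta_{\mathrm{lin}}}
\newcommand{\near}{\mathrm{near}}
\newcommand{\far}{\mathrm{far}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\title[Self-similar corners for gSQG patches]{Self-Similar Corners for the gSQG patch equations in the full range $0<\alpha<2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The generalized surface quasi-geostrophic (gSQG) equations form a scale of active scalar equations, indexed by $\alpha$, which passes through 2D Euler ($\alpha=0$) and SQG ($\alpha=1$). For $\frac74<\alpha<2$, G\'omez-Serrano and Pasquariello recently constructed self-similar patches, bounded by a smooth graph, that form a corner in finite time. We construct such solutions for every $\alpha\in[1,2)$, SQG included, and every sufficiently flat corner. For $0<\alpha<1$ the corner still forms, now from a $C^1$ interface that fails to be smooth at exactly one point.
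\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The gSQG patch equations}

For $0<\alpha<2$, the gSQG equation for a scalar $\Theta$ on the plane is
\[
\partial_t\Theta+\mathbf u\cdot\nabla\Theta=0,\qquad \mathbf u=-\nabla^\perp(-\Delta)^{-1+\alpha/2}\Theta .
\]
We study solutions equal to the indicator function of the region below the graph of a function $F(\cdot,t)$. Write $\mathbf x=(x,F(x,t))$ and $\mathbf x'=(x',F(x',t))$. When $\alpha>1$, the graph moves according to the front equation
\begin{equation}\label{eq:front}
\partial_tF=\mc J(F),\qquad \mc J(F)=c_\alpha\int_\R\frac{F_x(x,t)-F_x(x',t)}{|\mathbf x-\mathbf x'|^\alpha}\,dx'.
\end{equation}
When $\alpha\le1$ the kernel is not integrable at infinity, and the velocity of an unbounded patch is determined only up to a spatially constant vector; compare \cite{HS}. We subtract the divergent constant and write the front equation as
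\begin{equation}\label{eq:frontren}
\begin{gathered}
\partial_tF=\mc J(F)+U_2(t)-U_1(t)F_x,\\
\mc J(F)=c_\alpha\int_\R\bigl(F_x(x,t)-F_x(x',t)\bigr)\Bigl(\frac1{|\mathbf x-\mathbf x'|^\alpha}-\frac{\one_{|x'|>1}}{|\mathbf x'|^\alpha}\Bigr)dx'.
\end{gathered}
\end{equation}
The uniform velocity $U(t)$ is a choice of frame: it translates the front without changing its shape. The value of $c_\alpha>0$ only sets the unit of time, and we take $c_\alpha=[2\Gamma(2-\alpha)\sin(\pi\alpha/2)]^{-1}$.

Under the scaling of these equations, length behaves like $t^{1/\alpha}$ and the corner
\[
W(x)=(\tan\epsilon)\max\{-x,0\}
\]
is invariant. Small waves on a flat front disperse. As the frequency tends to infinity, their group velocity is unbounded if $\alpha\ge1$ and has a finite limit if $\alpha<1$. This difference is reflected in our main theorem.

\subsection{Historical background}

Regular patches and fronts exist for a short time by work of Rodrigo \cite{Ro}, Gancedo \cite{Ga} and Chae--Constantin--C\'ordoba--Gancedo--Wu \cite{CCCGW}. Small localized perturbations of a flat front exist globally; see C\'ordoba--G\'omez-Serrano--Ionescu \cite{CGI}, Hunter--Shu--Zhang \cite{HSZ} and Ai--Avadanei \cite{AA}.

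The computations of C\'ordoba--Fontelos--Mancho--Rodrigo \cite{CFMR} and Scott--Dritschel \cite{SD} point to self-similar singularities of patches. For small $\alpha$, singularities have been proved to occur on the half-plane \cite{KRYZ,GP} and for touching patches in the plane \cite{JZ}. Jeon--Jeong \cite{JJ} analyzed the initial bending of a corner, and Garc\'ia--G\'omez-Serrano \cite{GG} found self-similar spirals. Self-similar corners are also known for local dispersive flows of curves \cite{GRV,PV}; see \cite{CCV} as well.

The closest work is that of G\'omez-Serrano--Pasquariello \cite{GSP}. For $\frac74<\alpha<2$ and small $\epsilon$, they constructed a smooth self-similar solution of \eqref{eq:front} that converges to $W$. They correct an explicit approximate profile by a contraction argument, and the lower bound on $\alpha$ is needed for the residual to decay fast enough. They expect that further corrections would lower it. Later, Carballeira, Castro-L\'opez, Garc\'ia-Ju\'arez, G\'omez-Serrano and Pasquariello \cite{CCGGP} obtained small self-similar corners for capillary water waves without an approximate profile, using a regularization and the Leray--Schauder degree. Our proof has the same outline as \cite{CCGGP}. Their uniform bounds rest on energy and stress identities, while ours come from a pointwise law for the amplitude of the oscillations.

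\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $\alpha\in(0,2)$. There are $\epsilon_0,C>0$ such that for each $0<\epsilon<\epsilon_0$ there is a profile $f\in C^1(\R)$, with $|f'|\le C\epsilon$, having the following properties. For any $T$, the function
\begin{equation}\label{eq:ansatz}
F(x,t)=L(t)f\bigl(x/L(t)\bigr),\qquad L(t)=(\alpha(T-t))^{1/\alpha},
\end{equation}
solves the front equation at every point of $\R\times(-\infty,T)$. For $\alpha\le1$ this means \eqref{eq:frontren}, with $U$ continuous and integrable up to time $T$. As $t\to T$, we have $F\to W$ locally uniformly and $F_x\to W'$ uniformly away from $x=0$. Moreover:
\begin{enumerate}
\item If $1\le\alpha<2$, then $f\in C^\infty(\R)$. There is $c(\epsilon)>0$ such that, for every $d>0$ and all $t$ close enough to $T$,
\[
\|F_{xx}(\cdot,t)\|_{L^\infty(-d,d)}\ge c(\epsilon)(T-t)^{-1/\alpha}.
\]
\item If $0<\alpha<1$, then $f$ is smooth outside a single point $y_*$, and $f'$ is not of class $C^{\alpha/2+C\epsilon^2}$ on any neighborhood of $y_*$.
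\item In all cases $f'\in C^{\alpha/2-C\epsilon^2}(\R)\setminus C^{\alpha/2+C\epsilon^2}(\R)$. If $\alpha>1$, then $f'\in C^{\alpha/2}(\R)$, and this exponent is optimal.
\item If $1<\alpha<2$, then $\|F(\cdot,t)-W\|_{L^\infty(\R)}\lesssim\epsilon(T-t)^{1/\alpha}$. For $y\le0$,
\[
|\partial^j(f-W)(y)|\lesssim\epsilon\ang y^{1-\alpha-j},\qquad j=0,1,2,
\]
and for $y\ge0$,
\[
|f(y)|\lesssim\epsilon\ang y^{1-\alpha},\qquad |f'(y)|\lesssim\epsilon\ang y^{-\frac{\alpha}{2(\alpha-1)}}+\epsilon\ang y^{-\alpha},\qquad |f''(y)|\lesssim\epsilon\ang y^{\frac{2-\alpha}{2(\alpha-1)}}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The term $\ang y^{-\alpha}$ in (4) is redundant when $\alpha\ge\frac32$. Thus Theorem~\ref{thm:main} contains every conclusion of \cite[Theorem~1.1]{GSP}, where the slope $\tan\epsilon$ is called $\sqrt\epsilon$. As in that paper, the reflection $(x,t)\mapsto(-x,-t)$ gives a solution that starts from a corner. In particular, a flat enough corner of an SQG front can become $C^\infty$ instantly.
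\end{remark}

\begin{remark}
Statement (2) holds for every solution of the profile equation, with $\epsilon\neq0$, in a small ball of our function space (Theorem~\ref{thm:reg}). Within that class, smooth corner-forming profiles therefore exist if and only if $\alpha\ge1$.
\end{remark}

\begin{remark}
For $\alpha=1$ there is also a time-independent normalization: restrict the velocity integral to a disk of radius $\varrho$, subtract a fixed vector times $\log\varrho$, and let $\varrho\to\infty$. The limit exists for our fronts, since $f'-W'$ decays like a power. This normalization commutes with translations, and a dilation by $L$ adds a constant multiple of $\log L$ to the velocity. In this frame the solution is \eqref{eq:ansatz} translated by a vector of size $O(L|\log L|)$ as $t\to T$.
\end{remark}

\begin{remark}
We do not treat large angles or uniqueness. As in \cite{GSP}, the patch is unbounded, and by (3) its curvature is not uniformly bounded before time $T$. The theorem therefore does not decide whether a bounded smooth patch can become singular.
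\end{remark}

\section{Main Ideas of the Proof}\label{sec:ideas}

\subsection{General Setup}

For $\alpha>1$, the ansatz \eqref{eq:ansatz} reduces the problem to $f-yf'+\mc J(f)=0$. We identify the plane with $\mathbb C$, parametrize the graph of $f$ by arc length as $\gamma(s)$, and take as unknown the angle $\theta$ defined by $\gamma'=e^{i\theta}$. These variables are classical in interface dynamics \cite{HLS}, and Kiselev--Luo \cite{KL} used them for gSQG patches. Set
\[
p=\alpha-1,\qquad m(\xi)=\int_1^{|\xi|}t^{p-1}\,dt ,
\]
so that $m=(|\xi|^p-1)/p$ for $p\ne0$ and $m=\log|\xi|$ for $p=0$. For $h\neq0$, define real functions $q_h(s)$ and $r_h(s)$ by
\begin{equation}\label{eq:qr}
\begin{gathered}
e^{i\vartheta}\frac{\re Z}{|Z|^{\alpha+2}}=1+i\vartheta+q_h+ir_h,\\
\vartheta=\theta(s+h)-\theta(s),\qquad Z=\int_0^1e^{i(\theta(s+th)-\theta(s))}\,dt.
\end{gathered}
\end{equation}
For $h>0$ put $Q_h=q_{-h}-q_h$ and $R_h=r_h-r_{-h}$, and let
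\begin{equation}\label{eq:wR}
w(s)=\alpha c_\alpha\int_0^\infty\Bigl(\int_0^sQ_h(s')\,ds'\Bigr)\frac{dh}{h^{1+\alpha}},\qquad
R(s)=\alpha c_\alpha\int_0^\infty R_h(s)\frac{dh}{h^{1+\alpha}}.
\end{equation}
We will solve the \emph{profile equation}
\begin{equation}\label{eq:profile}
(m(D)-V)\theta'=R,\qquad V=s+w,
\end{equation}
with $\theta(-\infty)=-\epsilon$ and $\theta(+\infty)=0$. Proposition~\ref{prop:front} recovers the front from $\theta$. The equation has the same form for all $\alpha\in(0,2)$, its dispersive term has constant coefficients, and $Q_h,R_h$ involve only increments of $\theta$.

\subsection{Fixed Point Argument}

We add a viscosity and cut off the nonlinearity at large $|s|$. The result is a fixed point problem for a compact map. By degree theory, as in \cite{JS,CCGGP}, it suffices to bound small solutions uniformly in the regularization. Bounded frequencies are controlled by an explicit linear inverse. The main work concerns high frequencies.

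\subsection{The Amplitude of the Oscillations}

At a point $s_0$, the operator in \eqref{eq:profile} is elliptic except at the frequencies $\pm\lambda$ with $m(\lambda)=V(s_0)$. Near $s_0$, the solution is therefore a sinusoid of frequency $\lambda$ plus a more regular function. In the linear problem the amplitude of the sinusoid is proportional to $\lambda^{-\alpha/2}$.

The self-interaction of this wave is too large to be treated as an error. However, a sinusoid is even about its crests, and by reflection symmetry its self-interaction changes only its phase. This is the mechanism behind modified scattering \cite{HN,IT,CGI,AA}. We define $\lambda$ through the full nonlinear potential $V$ and track only the amplitude. Hence we never have to compute the phase, whose expansion becomes more complicated as $\alpha$ decreases.

For $\alpha\ge1$ the frequency $\lambda$ is finite at every point, and the profile is smooth. For $\alpha<1$ it becomes infinite at the point where $V=m(\infty)$.

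\subsection{Choice of Space}

The natural H\"older exponent for $\theta$ is $\alpha/2$, which is also the exponent of the control norm in \cite{AA}. We work slightly below it. Fix
\[
b_0=\frac\alpha{20},\quad b=\frac{\alpha(2-\alpha)}{20}\,b_0,\quad a=\frac b{20},\quad \delta=a^2,\quad \sigma=\frac\alpha2-\delta,\quad \nu=\frac\delta2 .
\]
In particular $\sigma>p$, $\frac\alpha2<\sigma+b<1$, and
\begin{equation}\label{eq:param}
2\sigma-\alpha=-2\delta,\qquad 4\delta\le a\min\{\sigma,1-\sigma\},\qquad 3a+4\delta\le b/2 .
\end{equation}
Let $X$ be the space of real functions with finite norm $\|g\|_X=\|\ang s^\nu g\|_{C^\sigma(\R)}$. Fix a smooth function $H$ equal to $-1$ for $s\le-1$ and to $0$ for $s\ge1$. We always write
\[
\theta=\epsilon H+g,\qquad M=|\epsilon|+\|g\|_X,
\]
and assume $M\le M_*$, where $M_*>0$ is small depending on $\alpha$.

\subsection{Organization of the Paper}

Section~\ref{sec:fixed} states the main estimates and deduces Theorem~\ref{thm:main} from them. Section~\ref{sec:eq} treats the nonlinear terms and the passage back to the front. Section~\ref{sec:lin} inverts the linear operator. The uniform bound is proved in Section~\ref{sec:apriori}, and the finer properties of the profiles in Section~\ref{sec:reg}.

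\subsection{Notation}

Implicit constants depend only on $\alpha$ unless indicated otherwise. We write $\ang s=(1+s^2)^{1/2}$, $D=-i\partial_s$ and $\hat g(\xi)=\int ge^{-is\xi}ds$. The H\"older seminorm on an interval $J$ is $[\,\cdot\,]_{\kappa,J}$. The oscillation of $\theta$ on $[s-h,s+h]$ is $\omega(s,h)$.

The cutoff $\chi$ is smooth, even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $P_1=\chi(D)$, and $P_\mu=\chi(D/\mu)-\chi(2D/\mu)$ for dyadic $\mu\ge2$. Then
\[
\|g\|_X\approx\sup_\mu\mu^\sigma\|\ang s^\nu P_\mu g\|_{L^\infty}.
\]
Products such as $w\theta'$ are defined by Young's theorem \cite{Yo}: if $\kappa,\kappa'\in(0,1]$ and $\kappa+\kappa'>1$, then the Stieltjes integral below exists and
\begin{equation}\label{eq:young}
\Bigl|\int_JA\,dB\Bigr|\lesssim_{\kappa,\kappa'}\bigl(\|A\|_{L^\infty(J)}+|J|^\kappa[A]_{\kappa,J}\bigr)|J|^{\kappa'}[B]_{\kappa',J}.
\end{equation}
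Finally, if a symbol $n$ is continuous and compactly supported, then
\begin{equation}\label{eq:kernel}
|n^{(j)}(\xi)|\lesssim|\xi|^{\alpha/2-j}\ \ (j=1,2)\quad\Longrightarrow\quad|\check n(s)|\lesssim\ang s^{-1-\alpha/2}.
\end{equation}
To see this, integrate by parts once, and once more on $|\xi|>1/|s|$. In particular, $m(D)\partial_s$ maps test functions into $L^1$, so it acts on bounded functions by duality.

\section{Fixed Point Argument}\label{sec:fixed}

For $\eta,\tau\in[0,1]$, consider the regularized equation
\begin{equation}\label{eq:reg}
\mc L_\eta\theta:=(m(D)-s)\theta'-\eta\theta''=\rho\,(w\theta'+R),\qquad \rho(s)=\tau\chi(\eta s).
\end{equation}
For $\eta=0$ and $\tau=1$ this is \eqref{eq:profile}. Note that $|\rho'|\lesssim\ang s^{-1}$ uniformly in $\eta$ and $\tau$.

\begin{theorem}[Nonlinear estimates]\label{thm:nonlin}
Let $M\le M_*$. For $d=|s-s'|\le1$,
\begin{gather*}
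|R(s)|\lesssim M^3\ang s^{-3\nu},\qquad |R(s)-R(s')|\lesssim M^3\ang s^{-2\nu}d^{\sigma-2\delta},\\
|w(s)-w(s')|\lesssim M^2\ang s^{-2\nu}d^{1-2\delta}.
\end{gather*}
The same bounds hold for $\rho R$ and $\rho w$. The right side of \eqref{eq:reg} is the derivative of the continuous function
\[
G(s)=\int_0^s\rho w\,d\theta+\int_0^s\rho R\,ds',\qquad\text{and}\qquad |G(s)|\lesssim M^3\ang s^{1-3\nu}.
\]
If $(\epsilon,\eta,\tau)$ converge and $g$ converges locally uniformly, with $M\le M_*$ throughout, then $G$ converges locally uniformly to the function associated with the limit.
\end{theorem}

Set $\Phi(\xi)=\int_0^\xi(im(\xi')+\eta\xi')\,d\xi'$. For $\psi\in C_c^\infty(\R)$, let $\psi(D)\lin$ denote the primitive of $(\psi e^{-\Phi})^\vee$ that vanishes at $+\infty$. When $\eta>0$ we may take $\psi=1$, which defines $\lin$ itself.

\begin{theorem}[Linear inverse]\label{thm:lin}\leavevmode
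\begin{enumerate}
\item Let $0\le\eta\le1$ and $g\in X$. Suppose that $\mc L_\eta\theta=G'$, where $G$ is continuous and $|G|\le K\ang s^{1-3\nu}$. Then for each $\psi\in C_c^\infty(\R)$, uniformly in $\eta$,
\[
|\psi(D)\theta-\epsilon\psi(D)\lin|\lesssim_\psi K\ang s^{-3\nu},\qquad |\psi(D)g|\lesssim_\psi(|\epsilon|+K)\ang s^{-3\nu}.
\]
\item Let $\eta>0$. Then $\mc L_\eta\lin=0$ and $\lin-H\in X$. Give the sup norm to the space of continuous real functions $G$ that are locally constant on $|s|>2/\eta$. There is a compact linear map $G\mapsto\mc T_\eta G'$ from this space to $X$ such that $\mc L_\eta\mc T_\eta G'=G'$.
\end{enumerate}
\end{theorem}

\begin{theorem}[A priori estimate]\label{thm:apriori}
There is $C_*>0$, independent of $\eta,\tau\in[0,1]$, such that every solution of \eqref{eq:reg} with $M\le M_*$ satisfies $\|g\|_X\le C_*|\epsilon|$.
\end{theorem}

These three results give the existence of a profile.

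\begin{theorem}\label{thm:exist}
For every small $\epsilon>0$, equation \eqref{eq:profile} has a solution with $\|g\|_X\le C_*\epsilon$.
\end{theorem}

\begin{proof}
Assume $(2C_*+1)\epsilon\le M_*$ and fix $\eta>0$. For $\|g\|_X\le2C_*\epsilon$ and $\tau\in[0,1]$, set
\[
\mc H_\tau(g)=\tau\epsilon(\lin-H)+\mc T_\eta G',
\]
where $G$ is computed from $\theta=\tau\epsilon H+g$. By Theorems~\ref{thm:nonlin} and~\ref{thm:lin}, this is a compact homotopy, and $\mc H_0=0$. A fixed point solves \eqref{eq:reg} with angle $\tau\epsilon$, so by Theorem~\ref{thm:apriori} it does not lie on the boundary of the ball. The Leray--Schauder degree \cite{LS} of $I-\mc H_1$ is therefore $1$, and $\mc H_1$ has a fixed point $g_\eta$ with $\|g_\eta\|_X\le C_*\epsilon$.

Along a sequence $\eta\to0$, the functions $g_\eta$ converge locally uniformly to some $g$ with the same bound. The last assertion of Theorem~\ref{thm:nonlin} lets us pass to the limit in \eqref{eq:reg}.
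\end{proof}

\begin{theorem}[Regularity of profiles]\label{thm:reg}
Let $\theta$ be any solution of \eqref{eq:profile} with $M\le M_*$ and $0<|\epsilon|<\epsilon_0$. Then $\theta\in C^{\alpha/2-C\epsilon^2}(\R)\setminus C^{\alpha/2+C\epsilon^2}(\R)$. If $\alpha>1$, then $\theta\in C^{\alpha/2}(\R)$ and this exponent is optimal. If $\alpha\ge1$, then $\theta$ is smooth. If $\alpha<1$, then $\theta$ is smooth outside one point $s_*$ and is not $C^{\alpha/2+C\epsilon^2}$ near $s_*$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\theta$ from Theorem~\ref{thm:exist}. By Theorem~\ref{thm:reg} and Proposition~\ref{prop:front} below, there is $f\in C^1$ with $f'(\re\gamma(s))=\tan\theta(s)$ and
\begin{equation}\label{eq:graph}
f-yf'+\mc J(f)+\beta_2-\beta_1f'=0,
\end{equation}
where $\beta\in\R^2$ is constant and $\beta=0$ if $\alpha>1$. Since $\partial_tF=-L^{1-\alpha}(f-yf')$, we obtain \eqref{eq:front} for $\alpha>1$. For $\alpha\le1$, scaling gives
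\[
\partial_tF=\mc J(F)+L^{1-\alpha}(\beta_2-\beta_1F_x)+c_\alpha\int\bigl(F_x(x)-F_x(x')\bigr)\frac{\one_{|x'|>1}-\one_{|x'|>L}}{|\mathbf x'|^\alpha}\,dx'.
\]
This is \eqref{eq:frontren} with $U$ continuous and $|U|\lesssim1+|\log L|$ for $L\le1$.

The convergence to $W$ holds because $f'$ is bounded, $f'-W'\to0$ at $\pm\infty$, and $F(0,t)\to0$. The regularity claims in (1)--(3) follow from Theorem~\ref{thm:reg}. For the curvature, choose $y_0$ with $f''(y_0)\ne0$ and note that $F_{xx}(Ly_0,t)=f''(y_0)/L$. Part (4) is Proposition~\ref{prop:decay}.
\end{proof}

\section{Analysis of the Equation}\label{sec:eq}

Since $2\sigma<\alpha$, the integral for $w'$ need not converge absolutely. We compensate by showing that its quadratic part is a derivative.

\begin{lemma}\label{lem:structure}
Suppose that $\theta$ has oscillation at most $\frac12$. Then $Q_h=\partial_sB_h+\widetilde Q_h$, where, with $\omega=\omega(s,h)$,
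\begin{equation}\label{eq:pointwise}
|Q_h|\lesssim\omega^2,\qquad|B_h|\lesssim h\omega^2,\qquad|\widetilde Q_h|\lesssim\omega^4,\qquad|R_h|\lesssim\omega^3 .
\end{equation}
For two functions whose oscillations on $[s-h,s+h]$ are at most $\omega$, the differences of these quantities obey \eqref{eq:pointwise} with one factor $\omega$ replaced by the oscillation of the difference of the functions. If $\theta$ is even about a point, then $Q_h$ and $R_h$ are odd about that point.
\end{lemma}

\begin{proof}
Both $q_h$ and $r_h$ are smooth functionals, with bounded derivatives, of the element $t\mapsto\theta(s+th)-\theta(s)$ of the ball of radius $\frac12$ in $C[0,1]$. The first is even and vanishes at $0$. The second is odd and has no linear part. Put $\Delta_{t,t'}(s)=(\theta(s+th)-\theta(s+t'h))^2$. The quadratic part of $q_h$ is
\[
-\frac12\Delta_{1,0}-\frac12\int_0^1\Delta_{t,0}\,dt+\frac{\alpha+2}4\int_0^1\!\!\int_0^1\Delta_{t,t'}\,dt\,dt' .
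\]
Replacing $h$ by $-h$ turns $\Delta_{t,t'}(s)$ into $\Delta_{t,t'}(s-(t+t')h)$. The quadratic part of $Q_h$ is therefore a superposition of the derivatives $\partial_s\int_{s-(t+t')h}^s\Delta_{t,t'}$. These integrals involve $\theta$ only on $[s-h,s+h]$, and they define $B_h$. All the bounds now follow from Taylor's formula. Finally, a reflection of the $s$-axis interchanges $h$ and $-h$ in \eqref{eq:qr}.
\end{proof}

In particular, if $\omega(\cdot,h)\le\bar\omega$ on an interval $J$ of length $d$, then
\begin{equation}\label{eq:intQ}
\Bigl|\int_JQ_h\Bigr|\lesssim\min\{h,d\}\,\bar\omega^2+d\,\bar\omega^4,
\end{equation}
and the corresponding bound holds for differences.

\begin{proof}[Proof of Theorem~\ref{thm:nonlin}]
The definition of $M$ gives
\begin{equation}\label{eq:osc}
\omega(s,h)\lesssim M\min\{h,1\}^\sigma\ang h^\nu\ang s^{-\nu}.
\end{equation}
As $3\sigma>\alpha>4\nu$, the bound on $|R|$ follows from \eqref{eq:pointwise}. For the increment of $R$, compare $\theta$ with its translate by $d$; their difference has oscillation $O(M\min\{h,d\}^\sigma)$ on intervals of length $2h$. For the increment of $w$, use \eqref{eq:intQ}. In the range $h\le1$ we meet the integrals
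\[
\int_0^1\min\{h,d\}^\sigma h^{-1-2\delta}dh\lesssim d^{\sigma-2\delta},\qquad\int_0^1\min\{h,d\}h^{-1-2\delta}dh\lesssim d^{1-2\delta}.
\]
The quartic term and the range $h\ge1$ contribute less. Summing increments gives $|w|\lesssim M^2\ang s^{1-2\nu}$, so multiplication by $\rho$ preserves the bounds.

To estimate $G$, write $\int_0^s\rho w\,dg=(\rho wg)(s)-\int_0^sg\,d(\rho w)$ and apply \eqref{eq:young} on unit intervals. The terms $\epsilon\rho wH'$ and $\rho R$ are integrated directly.

For the last assertion, $w$ and $R$ converge locally uniformly by dominated convergence in $h$. By interpolation, $w$ and $\theta$ converge locally in H\"older norms with exponents slightly below $1-2\delta$ and $\sigma$. Then \eqref{eq:young} applies.
\end{proof}

\begin{proposition}\label{prop:front}
Let $\theta$ solve \eqref{eq:profile} with $M\le M_*$. Assume that $\theta$ is smooth, or that $\alpha<1$ and $\theta$ is smooth outside one point. Then some primitive $\gamma$ of $e^{i\theta}$, with $|\gamma(0)|\lesssim1$, parametrizes the graph of a solution of \eqref{eq:graph}, where $\beta=0$ if $\alpha>1$.
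\end{proposition}

\begin{proof}
Start with $\gamma(0)=0$. The curve is a graph because $\theta$ is small. Let $k=0$ if $\alpha>1$, and $k=\one_{|\re\gamma|>1}|\gamma|^{-\alpha}$ otherwise. Define
\[
v(s)=c_\alpha\int_\R\Bigl[\frac{\one_{|s-s'|<1}}{|s-s'|^\alpha}\gamma'(s)-\Bigl(\frac1{|\gamma(s)-\gamma(s')|^\alpha}-k(s')\Bigr)\gamma'(s')\Bigr]ds'.
\]
Since $\sigma>p$, the integral converges absolutely, $v$ is continuous, and $|v(0)|\lesssim1$. Let $v_d$ be obtained by restricting the two singular kernels to $|s-s'|>d$. Using $\gamma(s+h)-\gamma(s)=h\gamma'(s)Z$, we find at points of smoothness
\[
\frac{\overline{\gamma'}v_d'}{c_\alpha}=i\theta'\!\!\int_{d<|h|<1}\frac{dh}{|h|^\alpha}-\alpha\int_{|h|>d}e^{i\vartheta}\frac{\re Z}{|Z|^{\alpha+2}}\frac{\sgn h}{|h|^{1+\alpha}}\,dh+d^{-\alpha}\Bigl[e^{i\vartheta}|Z|^{-\alpha}\Bigr]_{h=-d}^{h=d}.
\]
The last term equals $id^{-\alpha}(\theta(s+d)-\theta(s-d))+O(d^{2-\alpha})$. After an integration by parts in the symbol, the terms of $\overline{\gamma'}v_d'$ that are linear in $\theta$ add up to $im_d(D)\theta'$, where
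\[
m_d(\xi)=c_\alpha\int_{|h|>d}\frac{\one_{|h|<1}-\cos\xi h}{|h|^\alpha}\,dh .
\]
As $d\to0$, this tends to $m(\xi)+c_*$ for a real constant $c_*$. Indeed, for $\xi>0$ the derivative of the limit is $2c_\alpha\Gamma(2-\alpha)\sin(\pi\alpha/2)\xi^{p-1}=m'(\xi)$. Hence
\[
\overline{\gamma'}v'=i(m(D)+c_*)\theta'+w'-iR=V'-1+i(V+c_*)\theta'.
\]
So $\gamma+v-(V+c_*)\gamma'$ has zero derivative wherever $\theta$ is smooth. Being continuous, it is a constant, of size $O(1)$. Take its component normal to the curve and multiply by $(1+f'^2)^{1/2}$. The terms $\gamma$ and $v$ become $f-yf'$ and $\mc J(f)$, and we get \eqref{eq:graph}. If $\alpha>1$, translating $\gamma$ does not change $v$, so we can make the constant zero.
\end{proof}

\section{Linear Inverse}\label{sec:lin}

In Fourier variables, the equation $\mc L_\eta\theta=N$ reads
\begin{equation}\label{eq:ode}
\partial_\xi\bigl(e^\Phi\xi\hat\theta\bigr)=e^\Phi\hat N .
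\end{equation}
Integrating from $\xi=0$ leads to the operator
\begin{equation}\label{eq:T}
\widehat{\mc T_\eta N}(\xi)=\int_0^1e^{\Phi(t\xi)-\Phi(\xi)}\hat N(t\xi)\,dt .
\end{equation}
An average of dilations of this kind is used for the low frequencies in \cite{GSP}. Note that $\hat N(t\xi)$ is the transform of $t^{-1}N(s/t)$, and
\begin{equation}\label{eq:dilate}
|N|\le\ang s^{-3\nu}\quad\Longrightarrow\quad|t^{-1}N(s/t)|\le t^{3\nu-1}|s|^{-3\nu}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
\textbf{Low frequencies.} Let $n(\xi)$ be one of $1$, $\xi$, $\xi m(\xi)$, $\xi^2$. The symbol $\psi(\xi)e^{\Phi(t\xi)-\Phi(\xi)}n(t\xi)$ satisfies the hypothesis of \eqref{eq:kernel} uniformly in $t,\eta\in[0,1]$. Together with \eqref{eq:dilate}, this gives
\begin{equation}\label{eq:lowT}
|\psi(D)\mc T_\eta n(D)N|\lesssim_\psi\ang s^{-3\nu}\|\ang s^{3\nu}N\|_{L^\infty}.
\end{equation}
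First let $G\in C_c^\infty$, and write $G=sG_1+G_2$ with $G_1=s\ang s^{-2}G$ and $G_2=\ang s^{-2}G$. Both $G_j$ are bounded by $K\ang s^{-3\nu}$. Since $sG_1'=-\mc L_\eta G_1+m(D)G_1'-\eta G_1''$ and $\mc T_\eta\mc L_\eta G_1=G_1$,
\[
\mc T_\eta G'=-G_1+\mc T_\eta\bigl(G_1+G_2'+m(D)G_1'-\eta G_1''\bigr).
\]
Thus $|\psi(D)\mc T_\eta G'|\lesssim_\psi K\ang s^{-3\nu}$. By approximation and dominated convergence, this formula defines $\psi(D)\mc T_\eta G'$, with the same bound, for every $G$ as in part (1).

Now take $\psi_1\in C_c^\infty$ equal to $1$ on an interval $(-\Lambda,\Lambda)$ containing the support of $\psi$. The function
\[
\theta^\sharp=\theta-\epsilon\psi_1(D)\lin-\psi_1(D)\mc T_\eta G'
\]
tends to $0$ at $\pm\infty$. By \eqref{eq:ode}, its transform equals $c_\pm e^{-\Phi}/\xi$ on $0<\pm\xi<\Lambda$. Pair it with $\psi_2(\xi/\mu)$, where $\psi_2\in C_c^\infty(\R\setminus\{0\})$, and let $\mu\to0$. The pairing tends to $0$ because $\theta^\sharp$ vanishes at infinity, so $c_\pm=0$. Hence $\psi(D)\theta^\sharp$ is a polynomial vanishing at infinity, and is zero. This proves the first bound in (1). The second follows, since $\psi(D)\lin-\psi(D)H=O(\ang s^{-\alpha/2})$ by \eqref{eq:kernel}.

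\textbf{High frequencies.} Let $\eta>0$; constants may now depend on $\eta$. The claims about $\lin$ follow from \eqref{eq:ode}, \eqref{eq:kernel} and the Gaussian decay of $e^{-\Phi}$. For $G$ as in (2), the distribution $G'$ has compact support, so \eqref{eq:T} defines a solution. It is real because $\Phi(-\xi)=\overline{\Phi(\xi)}$. With $\chi_1=\chi(\eta s/4)$ we have $G'=(\chi_1G)'-\chi_1'G$.

For $|\xi|\approx\mu\ge2$, the exponent in \eqref{eq:T} has real part at most $-c(1-t)\mu^2$, and its $j$-th derivative is $O((1-t)\mu^{2-j})$ for $j=1,2$. The corresponding dyadic kernel is therefore $O(e^{-c'(1-t)\mu^2}\mu\ang{\mu s}^{-2})$. Allowing one more factor $\mu$ for the derivative of $\chi_1G$ and using \eqref{eq:dilate}, we get
\[
\ang s^{3\nu}|P_\mu\mc T_\eta G'|\lesssim\mu^{1+3\nu}\|G\|_{L^\infty}\int_0^1t^{3\nu-1}e^{-c'(1-t)\mu^2}dt\lesssim\mu^{3\nu-1}\|G\|_{L^\infty}.
\]
The piece $P_1$ is covered by \eqref{eq:lowT}. So the map is bounded into $\ang s^{-3\nu}C^{1-3\nu}$, which embeds compactly in $X$.
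\end{proof}

\section{A Priori Estimates}\label{sec:apriori}

In this section $\theta$ solves \eqref{eq:reg} with $M\le M_*$, and all constants are independent of $\eta$ and $\tau$. Put $V=s+\rho w$. By Theorem~\ref{thm:nonlin}, $|V-s|\lesssim M^2\ang s$.

Define the \emph{local frequency} $\lambda(s)$ by $m(\lambda(s))=V(s)$. If $V(s)$ lies below or above the range of $m$ on $(0,\infty)$, set $\lambda(s)=0$ or $\lambda(s)=\infty$, respectively. The viscosity takes over beyond the frequency $\Lambda_\eta=\eta^{-1/(1-p+b_0)}$, which is infinite when $\eta=0$.

\subsection{Frozen Coefficients}

Fix $s_0\in\R$. From now on we write
\[
x=s-s_0,\qquad\lambda=\lambda(s_0),\qquad M_0=M\ang{s_0}^{-\nu}.
\]
Equation \eqref{eq:reg} becomes
\[
\ell(D)\theta'=\mc N:=(V-V(s_0))\theta'+\rho R,\qquad\ell(\xi)=m(\xi)-V(s_0)-i\eta\xi .
\]

\begin{lemma}\label{lem:elliptic}
Let $\mu\ge1$, and let $\psi$ be smooth and supported in $\{\frac14\le|\xi|\le4\}$. Then
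\begin{equation}\label{eq:N}
|\psi(D/\mu)\mc N(s)|\lesssim\|\psi\|_{C^4}M_0\,\mu^{-\sigma+2\delta}\ang{\mu x}^2 .
\end{equation}
Suppose in addition that $\bigl||\xi|-\lambda/\mu\bigr|\gtrsim1$ on the support of $\psi$, or that $\mu\gtrsim\Lambda_\eta$, or that $\mu\lesssim1$. Then
\begin{equation}\label{eq:elliptic}
|\psi(D/\mu)\theta(s)|\lesssim\|\psi\|_{C^4}M_0\,\mu^{-\sigma-\alpha/2}\ang{\mu x}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Normalize $\|\psi\|_{C^4}=1$. Then $\check\psi$ has mean zero, and both $\check\psi$ and its derivative are $O(\ang\cdot^{-4})$. Divide the line into intervals of length $1/\mu$. On such an interval $J$, at distance $j/\mu$ from $s_0$, Theorem~\ref{thm:nonlin} gives
\begin{gather*}
[\theta]_{\sigma,J}\lesssim M_0\ang j^\nu,\qquad[V]_{1-2\delta,J}\lesssim1,\qquad|V-V(s_0)|\lesssim\mu^{2\delta-1}\ang j,\\
|\rho R-(\rho R)(s_0)|\lesssim M_0\mu^{2\delta-\sigma}\ang j^2 .
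\end{gather*}
Apply \eqref{eq:young} on each $J$ and sum. This proves \eqref{eq:N}. Next,
\begin{equation}\label{eq:divide}
\psi(D/\mu)\theta=\mu^{-\alpha}\widetilde\psi(D/\mu)\mc N,\qquad\widetilde\psi(\xi)=\frac{\mu^p\psi(\xi)}{i\xi\,\ell(\mu\xi)} .
\end{equation}
On the annulus, the derivatives of $\xi\mapsto\ell(\mu\xi)$ are $O(\mu^p+\eta\mu)$. In the first case $|\ell(\mu\xi)|\gtrsim\mu^p+\eta\mu$ on the support of $\psi$, so $\|\widetilde\psi\|_{C^4}\lesssim1$. In the second case $|\ell(\mu\xi)|\gtrsim\eta\mu\gtrsim\mu^{p-b_0}$, so $\|\widetilde\psi\|_{C^4}\lesssim\mu^{5b_0}=\mu^{\alpha/4}$. In both cases \eqref{eq:N} implies \eqref{eq:elliptic}. The third case follows from \eqref{eq:osc}.
\end{proof}

Fix a large constant $\Lambda_*=\Lambda_*(\alpha)$. We call $s_0$ \emph{resonant} if $\lambda$ is finite and $\Lambda_*\le\lambda\le\Lambda_\eta$. Fix a real $\varphi\in C_c^\infty((\frac12,\frac32))$ equal to $1$ on $[\frac34,\frac54]$. For resonant $s_0$ and any $\Lambda$ with $1\le\lambda/\Lambda\le\frac65$, put
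\[
u=\varphi(D/\Lambda)\theta,\qquad z=u(s_0),\qquad S(s)=2\re(ze^{i\lambda x}).
\]
By \eqref{eq:osc}, $|u|\lesssim M_0\lambda^{-\sigma}\ang x^\nu$. If $s_0$ is not resonant, put $z=0$ and $S=0$.

At a resonant point we have $\tilde\eta:=\eta\lambda^{1-p}\le\lambda^{-b_0}$, and $\ell(\lambda\xi)=\lambda^p(m(\xi)-i\tilde\eta\xi)$ for $\xi>0$. The function $m$ extends holomorphically to the right half-plane, where its only zero is $\xi=1$, and $m'(1)=1$. If $\Lambda_*$ is large, $m(\xi)-i\tilde\eta\xi$ therefore has exactly one zero $\zeta$ in a fixed complex neighborhood of $[\frac14,4]$, and
\[
\zeta=1+i\tilde\eta+O(\tilde\eta^2),\qquad\im\zeta\ge0 .
\]
Dividing out this zero gives a first-order equation:
\begin{equation}\label{eq:first}
u'-i\lambda\zeta u=\lambda^{-p}E(D/\lambda)\mc N,\qquad E(\xi)=\varphi\Bigl(\frac{\lambda\xi}\Lambda\Bigr)\frac{\xi-\zeta}{\xi\,(m(\xi)-i\tilde\eta\xi)}.
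\end{equation}
Let $E_0$ be the same symbol with $\tilde\eta=0$ and $\zeta=1$. It lies in a bounded subset of $C_c^\infty((\frac14,2))$, and
\begin{equation}\label{eq:E}
\|E-E_0\|_{C^4}\lesssim\lambda^{-b_0},\qquad E_0(1)=1,\qquad E_0'(1)=-1-\tfrac12m''(1)=-\tfrac\alpha2 .
\end{equation}

\subsection{Local Structure}

Subtracting $S$ raises the regularity at $s_0$ above $\alpha/2$. We pass from frequency bounds to a pointwise bound by the usual two-microlocal argument; see \cite{Ja}.

\begin{lemma}\label{lem:local}
For every $s_0$, the function $\theta^\flat=\theta-S$ satisfies
\begin{align}
|P_\mu\theta^\flat(s_0)|&\lesssim M_0\mu^{-\sigma-b_0},&&\mu\ge2,\label{eq:flatLP}\\
|\theta^\flat(s)-\theta^\flat(s_0)|&\lesssim M_0|x|^{\sigma+b},&&|x|\le1.\label{eq:flat}
\end{align}
\end{lemma}

\begin{proof}
We claim that for $\mu\ge2$,
\begin{equation}\label{eq:2micro}
|P_\mu\theta^\flat(s)|+\mu^{-1}|\partial_sP_\mu\theta^\flat(s)|\lesssim M_0\mu^{-\sigma-b_0}\ang{\mu x}^3 .
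\end{equation}
If $s_0$ is not resonant, then \eqref{eq:elliptic} applies to every $\mu$. If $s_0$ is resonant, then \eqref{eq:elliptic} applies to the dyadic pieces of $\theta-2\re u$, whose multipliers vanish near $\pm\lambda$. The remaining part $2\re u-S$ has frequency $\approx\lambda$. By \eqref{eq:first} and \eqref{eq:N},
\[
|u'-i\lambda u|\lesssim M_0\lambda^{1-\sigma-b_0}\ang{\lambda x}^2,\qquad\text{so}\qquad|u-ze^{i\lambda x}|\lesssim M_0\lambda^{-\sigma-b_0}\ang{\lambda x}^3 .
\]
This proves \eqref{eq:2micro}, and with it \eqref{eq:flatLP}.

For $|x|\le1$ the left side of \eqref{eq:2micro} is also $O(M_0\mu^{-\sigma})$. A geometric mean with weight $t=b/b_0$ bounds it by $CM_0\mu^{-\sigma-b}\ang{\mu x}^{3t}$, where $3t<\sigma$. The piece $P_1\theta^\flat=P_1\theta$ has derivative $O(M_0)$ for $|x|\le1$. Therefore
\[
|\theta^\flat(s)-\theta^\flat(s_0)|\lesssim M_0\sum_{\mu|x|\le1}|x|\mu^{1-\sigma-b}+M_0\sum_{\mu|x|>1}\mu^{-\sigma-b}(\mu|x|)^{3t}\lesssim M_0|x|^{\sigma+b}.\qedhere
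\]
\end{proof}

The next lemma shows that $V$ has slope close to $1$ on scales larger than a wavelength.

\begin{lemma}\label{lem:V}
Let $1\le\Lambda<\infty$, suppose $\lambda(s_0)\ge\Lambda$, and put $h_0=\Lambda^{a-1}$. Then
\begin{gather}
\int_{h_0/2}^\infty\omega(s_0,2h)^2\frac{dh}{h^{1+\alpha}}\lesssim M_0^2,\label{eq:farint}\\
|V(s)-V(s_0)-x|\lesssim M_0^2h_0\qquad\text{for }|x|\le h_0.\label{eq:V}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:flat} and the bound on $z$, we have $\omega(s_0,h)\lesssim M_0(\Lambda^{-\sigma}+h^{\sigma+b})$ for $h\le1$. For $h\ge1$ we use \eqref{eq:osc}. Now \eqref{eq:farint} follows from $2(\sigma+b)>\alpha$ and $\Lambda^{-2\sigma}h_0^{-\alpha}=\Lambda^{2\delta-a\alpha}\le1$.

By \eqref{eq:farint}, the range $h>h_0$ contributes $O(M_0^2h_0)$ to $w(s)-w(s_0)$. For $h\le h_0$ and $|x|\le h_0$ we have $\omega(s,h)\lesssim M_0\min\{h^\sigma,\Lambda^{-\sigma}\}$, because $h_0^{\sigma+b}\le\Lambda^{-\sigma}$. By \eqref{eq:intQ}, this range contributes at most a constant times
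\[
M_0^2\int_0^{h_0}\bigl(h^{1+\sigma}\Lambda^{-\sigma}+h_0h^{4\sigma}\bigr)\frac{dh}{h^{1+\alpha}}\lesssim M_0^2h_0(\Lambda^{2\delta-a\sigma}+1)\lesssim M_0^2h_0 .
\]
Finally, $|\rho'w|\lesssim M_0^2$ near $s_0$.
\end{proof}

\subsection{The Amplitude Equation}

\begin{proposition}\label{prop:amp}
At every resonant point $s_0$ there is a real number $\Omega$ such that
\[
u'(s_0)=\Bigl(i\Omega-\lambda\im\zeta-\frac\alpha2\lambda^{-p}\Bigr)z+\lambda^{-p}\,O\bigl(M_0^2|z|+M\lambda^{-\alpha/2-\delta}\bigr).
\]
\end{proposition}

\begin{proof}
Call a quantity \emph{negligible} if it is $O(M\lambda^{-\sigma-2\delta})=O(M\lambda^{-\alpha/2-\delta})$. Put $h_0=\lambda^{a-1}$. By \eqref{eq:param}, the quantities
\begin{equation}\label{eq:negl}
M\lambda^{2a}h_0^{\sigma+b/2-2\delta}\qquad\text{and}\qquad M\lambda^{-a}h_0^{\sigma-2\delta}
\end{equation}
are negligible. So are $Mh_0^{\sigma+b}$ and $M\lambda^{2a}h_0$, which are smaller than the first. In view of \eqref{eq:first}, \eqref{eq:E} and \eqref{eq:N}, it suffices to prove that, up to negligible terms,
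\begin{equation}\label{eq:goal}
E_0(D/\lambda)\mc N(s_0)\in-\tfrac\alpha2z+i\R z+O(M_0^2|z|).
\end{equation}

The left side is $\int k_0\,\mc N$, where $k_0(s)=\lambda\check E_0(-\lambda x)$ has mean zero. Let $k=\chi(8x/h_0)k_0$, which is supported in $I=\{|x|\le h_0/4\}$. Since $\lambda h_0=\lambda^a$, every Schwartz seminorm of $k-k_0$, as a function of $x$, is smaller than any power of $1/\lambda$. We may therefore exchange $k$ and $k_0$ at negligible cost. We have
\[
\|k\|_{L^1}+\|xk'\|_{L^1}+\lambda\|xk\|_{L^1}\lesssim1,\qquad\|k\|_{L^\infty}+h_0\|k'\|_{L^\infty}\lesssim\lambda^{2a}/h_0 .
\]
Thus, if $A(s_0)=0$ and $\kappa+\kappa'>1$, then \eqref{eq:young} gives
\begin{equation}\label{eq:youngk}
\Bigl|\int kA\,dB\Bigr|\lesssim\lambda^{2a}h_0^{\kappa+\kappa'-1}[A]_{\kappa,I}[B]_{\kappa',I}.
\end{equation}

Split the integrals \eqref{eq:wR} at $h=h_0$. This gives $R=R_\near+R_\far$ and $w-w(s_0)=w_\near+w_\far$, where $w_\near$ and $w_\far$ vanish at $s_0$. With $\rho_0=\rho(s_0)$ and $A=\rho_0w_\far+(\rho-\rho_0)w(s_0)$, we have $\mc N=\mc N_1+\dots+\mc N_4$, where
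\begin{align*}
\mc N_1&=(\rho-\rho_0)\bigl((w-w(s_0))\theta'+R\bigr),&\mc N_2&=(x+A)\theta',\\
\mc N_3&=\rho_0R_\far,&\mc N_4&=\rho_0(w_\near\theta'+R_\near).
\end{align*}

\textbf{Control of $\mc N_1$.} On $I$ we have $[(\rho-\rho_0)(w-w(s_0))]_{1-2\delta}\lesssim h_0$ and $|(\rho-\rho_0)R|\lesssim Mh_0$. By \eqref{eq:youngk}, this term is negligible.

\textbf{Control of $\mc N_2$.} By \eqref{eq:farint}, $A$ has Lipschitz constant $O(M_0^2)$ on $I$, and $A(s_0)=0$. Write $\theta=S+\theta^\flat$. An integration by parts and \eqref{eq:flat} show that $\theta^\flat$ contributes $O(Mh_0^{\sigma+b})$. For the sinusoid,
\[
\int kAS'=O(M_0^2|z|),\qquad\int k_0\,xS'=E_0'(1)z=-\tfrac\alpha2z .
\]

\textbf{Control of $\mc N_3$.} Write
\[
R_\far(s)=\alpha c_\alpha\int_{|s'-s|>h_0}r_{s'-s}(s)\frac{\sgn(s'-s)}{|s'-s|^{1+\alpha}}\,ds' .
\]
Fix $s'$ with $h=|s'-s_0|\ge h_0/2$, and move the base point from $s_0$ to $s\in I$. Put $\omega=\omega(s_0,h)$ and
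\[
\Delta=|\theta(s)-\theta(s_0)|\lesssim|z|+Mh_0^{\sigma+b}.
\]
Then $\vartheta$ changes by $\Delta$. The quantities $\re Z-1$ and $|Z|^2-1$ are averages of $\cos(\cdot)-1$, evaluated at increments of $\theta$, over the interval between $s$ and $s'$ and over its square. They change by $O(\omega\Delta+\omega^2|x|/h)$. Hence $r_{s'-s}(s)$ changes by $O(\omega^2\Delta+\omega^3|x|/h)$. The kernel changes by a relative amount $O(|x|/h)$, and the domain changes by a set of measure $2|x|$ on which $h\approx h_0$. Using \eqref{eq:farint} for the terms with $\Delta$, and $\omega\lesssim Mh^\sigma$ for the others, we get
\[
|R_\far(s)-R_\far(s_0)|\lesssim M_0^2\Delta+M|x|h_0^{\sigma-2\delta-1}.
\]
The constant $R_\far(s_0)=O(M)$ is annihilated by $k_0$. By \eqref{eq:negl}, the contribution of $\mc N_3$ is $O(M_0^2|z|)$ up to negligible terms.

\textbf{Control of $\mc N_4$.} Let $w^S$ and $R^S$ be defined like $w_\near$ and $R_\near$, with $S$ in place of $\theta$. Both $\theta$ and $S$ have $C^\sigma$ seminorm $O(M)$. Interpolating this with \eqref{eq:flat}, we find that the $C^{\sigma/2}$ seminorm of $\theta^\flat$ on $\{|x|\le2h_0\}$ is $O(\varpi)$, where $\varpi=Mh_0^{(\sigma+b)/2}$. The difference bounds of Lemma~\ref{lem:structure} and \eqref{eq:intQ} now give, on $I$,
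\[
|R_\near-R^S|\lesssim\varpi h_0^{\sigma/2-2\delta},\qquad[w_\near-w^S]_{1-\sigma/2-2\delta}\lesssim\varpi,\qquad[w^S]_{1-2\delta}\lesssim1 .
\]
Apply \eqref{eq:youngk} to the two terms of
\[
w_\near\theta'-w^SS'=(w_\near-w^S)\theta'+w^S(\theta^\flat)' .
\]
It follows that replacing $\mc N_4$ by $\rho_0(w^SS'+R^S)$ costs $O(\lambda^{2a}\varpi h_0^{\sigma/2-2\delta})$. This is the first quantity in \eqref{eq:negl}.

If $z=0$, nothing remains. Otherwise write $z=|z|e^{i\lambda(s_0-s_1)}$, so that $S=2|z|\cos\lambda(s-s_1)$. By Lemma~\ref{lem:structure}, the functions $Q_h$ and $R_h$ associated with $S$ are periodic and odd about $s_1$. In particular they have mean zero, so $w^S$ is periodic and even about $s_1$. Consequently
\[
w^SS'+R^S=\sum_{j\ge1}d_j\sin j\lambda(s-s_1),\qquad d_j\in\R .
\]
The symbol $E_0$ vanishes at every integer except $1$, where it equals $1$. Therefore
\[
\int k_0\,(w^SS'+R^S)=\frac{d_1}{2i}\frac z{|z|}\in i\R z .
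\]
This proves \eqref{eq:goal}.
\end{proof}

Wherever $0<\lambda(s)<\infty$, define the normalized amplitude
\[
\mc A(s)=\lambda(s)^{\alpha/2}\,\bigl|\bigl(\varphi(D/\lambda(s))\theta\bigr)(s)\bigr| .
\]

\begin{proposition}\label{prop:transport}
Suppose that $\lambda(s)$ is finite and $\Lambda_*\le\Lambda_1\le\lambda(s)\le\Lambda_\eta/2$. Then there is $s_1$ with $\lambda(s_1)=\Lambda_1$ and
\[
\mc A(s)\le\Pi\,\bigl(\mc A(s_1)+CM\Lambda_1^{-\delta}\bigr),\qquad\Pi=2(\lambda(s)/\Lambda_1)^{CM^2}.
\]
If $\eta=0$, then also $\mc A(s)\ge\Pi^{-1}(\mc A(s_1)-CM\Lambda_1^{-\delta})$. If $\alpha>1$, one may take $\Pi=2$. The constant $C$ does not depend on $\Lambda_1$.
\end{proposition}

\begin{proof}
Consider first one step, in which $\Lambda_*\le\Lambda\le\Lambda_\eta/2$ and $\Lambda<\lambda(s'')\le\frac{11}{10}\Lambda$. Let $s'$ be the last point before $s''$ where $\lambda=\Lambda$; it exists because $V(-\infty)=-\infty$. On $[s',s'']$ we have $V\ge m(\Lambda)\ge0$. At each base point in this interval, therefore, $M_0^2\lesssim\varkappa:=M^2\ang{m(\Lambda)}^{-2\nu}$. Sum \eqref{eq:V} over steps of length $\Lambda^{a-1}\le\Lambda^p$ to get
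\[
|V(s)-m(\Lambda)-(s-s')|\lesssim\varkappa\,(s-s'+\Lambda^p),\qquad s\in[s',s''].
\]
Taking $s=s''$ shows that $s''-s'\lesssim\Lambda^p$, so the error is $O(\varkappa\Lambda^p)$ throughout. For small $M_*$ this implies $\Lambda\le\lambda(s)\le\frac65\Lambda$ on $[s',s'']$, so all these points are resonant. Since $\xi m'(\xi)=\xi^p$, it also implies
\[
\int_{s'}^{s''}\lambda(s)^{-p}\,ds=\log\frac{\lambda(s'')}\Lambda+O(\varkappa).
\]

Apply Proposition~\ref{prop:amp} at each point of $[s',s'']$ to the fixed function $u=\varphi(D/\Lambda)\theta$. Almost everywhere on this interval,
\[
\frac d{ds}|u|\le\lambda(s)^{-p}\Bigl(-\frac\alpha2|u|+C\varkappa|u|+CM\Lambda^{-\alpha/2-\delta}\Bigr).
\]
When $\eta=0$ we have $\im\zeta=0$, and the reverse inequality holds with $-C$ in place of $C$. The multiplier $\varphi(\xi/\lambda(s''))-\varphi(\xi/\Lambda)$ vanishes near $\lambda(s'')$, so \eqref{eq:elliptic} controls the effect of exchanging the two cutoffs at $s''$. Integrating, we obtain
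\[
\mc A(s'')\le e^{C\varkappa}\mc A(s')+CM\Lambda^{-\delta},
\]
and, when $\eta=0$, also $\mc A(s'')\ge e^{-C\varkappa}\mc A(s')-CM\Lambda^{-\delta}$.

Now step back from $s$ through the frequencies $\Lambda=(\frac{11}{10})^j\Lambda_1$. The sum of the numbers $\varkappa$ is $O(M^2(1+\log(\lambda(s)/\Lambda_1)))$. It is $O(M^2)$ if $\alpha>1$, since $m$ then grows like a power. For $CM_*^2\le\delta/2$, the additive errors, weighted by the partial products of the factors $e^{C\varkappa}$, sum to $O(M\Lambda_1^{-\delta})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apriori}]
Let $\Lambda_1\ge\Lambda_*$. By Theorems~\ref{thm:nonlin} and~\ref{thm:lin}(1), the frequencies $\mu\le2\Lambda_1$ contribute at most $C(\Lambda_1)(|\epsilon|+M^3)$ to $\|g\|_X$. The same bound holds for $\mc A(s_1)$ whenever $\lambda(s_1)=\Lambda_1$.

Let $\mu>2\Lambda_1$ and $s_0\in\R$. If $s_0$ is resonant, take $\Lambda=\lambda$ in the definition of $z$. By \eqref{eq:flatLP},
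\begin{equation}\label{eq:LP}
|P_\mu\theta(s_0)|\lesssim M_0\mu^{-\sigma-b_0}+\one_{\mu/2\le\lambda\le2\mu}\,|z| .
\end{equation}
If $\lambda\ge\Lambda_\eta/2$, then by \eqref{eq:elliptic} the second term is bounded by the first. Otherwise, whenever the second term is present, we have $\ang{s_0}\approx\ang{m(\lambda)}\lesssim\lambda$, and Proposition~\ref{prop:transport} gives
\[
\ang{s_0}^\nu\mu^\sigma|z|\lesssim\lambda^{-\delta/2}\mc A(s_0)\lesssim\mc A(s_1)+M\Lambda_1^{-\delta}.
\]
Also $\ang s^\nu\mu^\sigma|P_\mu H|\lesssim1$. Altogether,
\[
M\le C(\Lambda_1)(|\epsilon|+M^3)+CM\Lambda_1^{-\delta}.
\]
Choose $\Lambda_1$ large and then $M_*$ small, and absorb the terms containing $M$.
\end{proof}

\section{Regularity and Asymptotics}\label{sec:reg}

Now let $\eta=0$ and $\tau=1$. By the symmetry $\theta\mapsto-\theta$ we may assume $\epsilon>0$. Theorem~\ref{thm:apriori} gives $M\approx\epsilon$.

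\begin{proof}[Proof of Theorem~\ref{thm:reg}]
\textbf{The H\"older exponent.} By scaling and stationary phase at $\xi=1$,
\[
\Lambda^{\alpha/2}\bigl|\bigl(\varphi(D/\Lambda)\lin\bigr)(m(\Lambda))\bigr|=\frac{\Lambda^{\alpha/2}}{2\pi}\Bigl|\int\varphi(\xi)e^{-i\Lambda^\alpha\int_1^\xi m}\frac{d\xi}\xi\Bigr|\longrightarrow\frac1{\sqrt{2\pi}}
\]
as $\Lambda\to\infty$. Fix $\Lambda_1$ so large that this quantity lies in $(\frac13,\frac12)$ at $\Lambda=\Lambda_1$, and that $CM\Lambda_1^{-\delta}\le\epsilon/8$ in Proposition~\ref{prop:transport}. Every $s_1$ with $\lambda(s_1)=\Lambda_1$ lies within $O(\epsilon^2)$ of $m(\Lambda_1)$. For small $\epsilon$, Theorem~\ref{thm:lin}(1) then gives $\epsilon/4\le\mc A(s_1)\le\epsilon$. Hence, whenever $\Lambda_1\le\lambda(s)<\infty$,
\begin{equation}\label{eq:twosided}
\epsilon\lambda(s)^{-C\epsilon^2}\lesssim\mc A(s)\lesssim\epsilon\lambda(s)^{C\epsilon^2},\qquad\text{and}\quad\mc A(s)\approx\epsilon\ \text{ if }\alpha>1.
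\end{equation}
The upper bounds and \eqref{eq:LP} give the stated H\"older regularity. Since $\lambda$ takes every large value, the lower bounds give its optimality, after enlarging $C$.

If $\alpha<1$, choose $s_*$ with $V(s_*)=m(\infty)$. At $s_0=s_*$, estimate \eqref{eq:V} holds for every $\Lambda\ge1$. Together with Theorem~\ref{thm:nonlin}, it yields
\[
|V(s)-V(s_*)-(s-s_*)|\le\tfrac12|s-s_*|\qquad\text{for all }s.
\]
So $s_*$ is unique, and $\lambda=\infty$ on $[s_*,\infty)$. On $(-\infty,s_*)$ the function $\lambda$ is locally bounded, and it tends to $\infty$ at $s_*$. The lower bound in \eqref{eq:twosided} shows that $\theta$ is not $C^{\alpha/2+C\epsilon^2}$ near $s_*$.

\textbf{Smoothness.} Let $\mc O=\R$ if $\alpha\ge1$, and $\mc O=\R\setminus\{s_*\}$ otherwise. For $s_0$ in a compact subset of $\mc O$, all large $\mu$ fall under the first case of Lemma~\ref{lem:elliptic}. Hence $\theta\in C^{\sigma+\alpha/2}_{\mathrm{loc}}(\mc O)$, where we now use the H\"older--Zygmund scale. We show that for $k\ge\sigma+\alpha/2$,
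\[
\theta\in C^k_{\mathrm{loc}}(\mc O)\quad\Longrightarrow\quad\theta\in C^{k+\alpha-3\delta}_{\mathrm{loc}}(\mc O).
\]
All norms below are local. Localization is harmless because the dyadic kernels decay rapidly.

Split the integrals defining $R$ and $w'$ by a smooth cutoff at a small fixed value of $h$. In the part away from $h=0$, integrate in $s'=s\pm h$. The integrand is then a smooth function of $(s,\theta(s),\gamma(s))$, with all derivatives $O(\ang{s'}^{-1-\alpha})$. This part is therefore $C^k$.

For small $h$, the increments $\theta(\cdot\pm th)-\theta$ are $O(h^\sigma)$ in $L^\infty$. They are $O(h^j)$ in $C^{k-j}$ for $0\le j<\min\{k,1\}$. We use the tame estimate
\[
\|AB\|_{C^l}\lesssim\|A\|_{L^\infty}\|B\|_{C^l}+\|A\|_{C^l}\|B\|_{L^\infty},\qquad l>0,
\]
and its analogue for composition with a smooth function \cite[Chapter~2]{BCD}. They give
\[
\|R_h\|_{C^{k-j}}\lesssim h^{2\sigma+j},\qquad\|Q_h\|_{C^{k-j}}\lesssim h^{\sigma+j}.
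\]
Take $j=3\delta$ in the first bound and $j=\sigma+3\delta$ in the second, so that both exponents equal $\alpha+\delta$. We obtain $R\in C^{k-3\delta}$ and $V\in C^l$, with $l=k+1-\sigma-3\delta>1$.

Let $T_V$ be Bony's paraproduct. For $V\in C^l$ and $\theta'\in C^{k-1}$ with $l+k-1>0$, the difference $V\theta'-T_V\theta'$ lies in $C^j$ for all $j<l+\min\{k-1,0\}$ \cite[Chapter~2]{BCD}. In our case this includes $j=k$. Since $V$ is Lipschitz and $P_\mu\theta'=O(\mu^{1-k})$, we also have
\[
\psi(D/\mu)\bigl(T_V\theta'-V(s_0)\theta'\bigr)(s_0)=O(\mu^{-k}).
\]
Thus $\psi(D/\mu)\mc N(s_0)=O(\mu^{3\delta-k})$, uniformly for $\psi$ in bounded sets of smooth functions supported in the annulus. By \eqref{eq:divide}, $P_\mu\theta(s_0)=O(\mu^{3\delta-k-\alpha})$ locally uniformly in $\mc O$. This closes the induction.
\end{proof}

\begin{proposition}\label{prop:decay}
If $\alpha>1$, the profile $f$ of Proposition~\ref{prop:front} satisfies part (4) of Theorem~\ref{thm:main}.
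\end{proposition}

\begin{proof}
Here $y=\re\gamma(s)$ satisfies $y/s\approx1$ for large $|s|$. Also $f'=\tan\theta$ and $f''=\theta'/\cos^3\theta$.

\textbf{The function.} Let $\Psi(v)=\int_0^v(1+t^2)^{-\alpha/2}dt$. With $x'=y-h$, the integrand of $\mc J(f)$ equals
\[
\frac h{|h|^\alpha}\,\partial_y\Psi\Bigl(\frac{f(y)-f(y-h)}h\Bigr).
\]
Since $|f'|\lesssim\epsilon$, the integral of $\mc J(f)$ over any interval of length $d$ is at most
\[
C\epsilon\int_\R\min\{|h|,d\}|h|^{-\alpha}\,dh\lesssim\epsilon d^{1-p}.
\]
On each half-line, \eqref{eq:graph} gives $((f-W)/y)'=\mc J(f)/y^2$, and $(f-W)/y\to0$ at infinity. Integrating by parts from infinity yields $|f-W|\lesssim\epsilon|y|^{-p}$. With the slope bound, this gives $|f-W|\lesssim\epsilon\ang y^{-p}$. In particular $\|F-W\|_{L^\infty}\lesssim\epsilon L$.

\textbf{The first derivative.} Let $Y=|s_0|$ be large, so that $\lambda\approx Y^{1/p}$ if $s_0>0$. Let $\mu\ge1/Y$, and exclude for now the case $s_0>0$, $\mu\approx\lambda$. Then $|\ell(\xi)|\gtrsim Y+\mu^p$ for $|\xi|\approx\mu$. So for each $\psi$ as in Lemma~\ref{lem:elliptic} there is $\psi_1$, in a bounded family of such functions, with
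\begin{equation}\label{eq:gain}
\psi(D/\mu)\theta(s_0)=(\mu Y)^{-1}\psi_1(D/\mu)\mc N(s_0).
\end{equation}
The last factor is $O(\epsilon)$. For $\mu\ge1$ this follows from \eqref{eq:N}. For $\mu<1$, move the derivative off $\theta$, use $|V-V(s_0)|\lesssim\ang x$, and apply \eqref{eq:young} to $\theta\,dV$ on unit intervals.

In the excluded case, $|\psi(D/\mu)\theta(s_0)|\lesssim\epsilon\lambda^{-\alpha/2}$, because $\|\theta\|_{C^{\alpha/2}}\lesssim\epsilon$ by \eqref{eq:LP} and \eqref{eq:twosided}. The frequencies below $1/Y$ contribute $O(\epsilon/Y)$ to $\theta'$. We use these bounds at all points within $Y/2$ of $s_0$ and sum over dyadic $\mu$. For a fixed $\kappa\in(\frac\alpha2,1)$, the result is
\begin{equation}\label{eq:oscfar}
\omega(s_0,h)\lesssim\epsilon\min\{1,h/Y\}^\kappa+\one_{s_0>0}\,\epsilon\lambda^{-\alpha/2}\min\{1,\lambda h\}.
\end{equation}
Since $\kappa>p$,
\[
|\mc J(f)|\lesssim\int_0^\infty\omega(s_0,h)h^{-\alpha}\,dh\lesssim\epsilon Y^{-p}+\one_{s_0>0}\,\epsilon Y\lambda^{-\alpha/2}.
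\]
The identity $y(f'-W')=f-W+\mc J(f)$ now gives the bounds on $f'$.

\textbf{The second derivative.} For any $s_0$, by \eqref{eq:divide} and \eqref{eq:N}, each frequency $\mu\not\approx\lambda$ contributes $O(\epsilon\mu^{-p-\sigma+2\delta})$ to $\theta'(s_0)$. The frequencies $\mu\approx\lambda$ contribute $O(\epsilon\lambda^{1-\alpha/2})$. This proves the bound on $f''$ for $y\ge0$ and on bounded sets.

It remains to treat $s_0=-Y$ with $Y$ large. For $|x|\le Y/2$, estimate \eqref{eq:oscfar} gives $\int_0^\infty\omega(s,h)^2h^{-1-\alpha}dh\lesssim\epsilon^2Y^{-\alpha}$. By Lemma~\ref{lem:structure}, on this interval
\[
|V'|\lesssim1,\qquad|R|+[R]_\sigma\lesssim\epsilon Y^{-\alpha}.
\]
Split the kernel of $\psi_1(D/\mu)$ with the cutoff $\chi(4x/Y)$. The outer part is estimated as after \eqref{eq:gain}, and gains a factor $(\mu Y)^{-1}$ from its rapid decay. In the inner part, integrate by parts in $(V-V(s_0))\theta'$ and use \eqref{eq:oscfar}. This gives
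\[
|\psi_1(D/\mu)\mc N(s_0)|\lesssim\epsilon(\mu Y)^{-\kappa}+\epsilon Y^{-\alpha}\ang\mu^{-\sigma}.
\]
Insert this in \eqref{eq:gain}. As $\kappa,\sigma>p$,
\[
\bigl||D|^p\theta'(s_0)\bigr|\lesssim\epsilon Y^{-\alpha}+\epsilon\sum_{\mu\ge1/Y}\frac{\mu^p}Y\bigl((\mu Y)^{-\kappa}+Y^{-\alpha}\ang\mu^{-\sigma}\bigr)\lesssim\epsilon Y^{-\alpha}.
\]
Finally, \eqref{eq:profile} reads $(pV+1)\theta'=|D|^p\theta'-pR$. Therefore $|\theta'(s_0)|\lesssim\epsilon Y^{-1-\alpha}$, which is the remaining bound.
\end{proof}

\end{document}
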